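\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thmA}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\oo}{\mathscr O_L}
\newcommand{\sK}{\mathscr K}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sD}{\mathscr D}
\newcommand{\sF}{\mathscr F}
\newcommand{\sP}{\mathscr P}
\newcommand{\sS}{\mathscr S}
\newcommand{\tE}{\widetilde E}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}

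\title[A class formula for the leading term]{A class formula for the leading term of $P$-adic $L$-series of Anderson $t$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2025, Lucas proved a class formula for the value at $z=1$ of the $P$-adic $L$-series of an Anderson $t$-module. Both sides vanish whenever the exponential is not injective. We prove a class formula for the leading coefficient at $z=1$, for every Anderson $t$-module and every $P$, with no hypothesis of Leopoldt type. It involves the regulator of the integral points with an unramified logarithm at infinity, their torsion, and an unramified class module. We then show that the leading coefficient has $P$-adic valuation $O(\sqrt{\deg P})$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{$P$-adic class formulas}
In 2012, Taelman \cite{Tae} expressed the special $L$-value of a Drinfeld module as a regulator times the size of a class module. Fang \cite{Fang} and Demeslay \cite{Dem} extended this to Anderson $t$-modules. Using the $z$-deformation of Angl\`es and Tavares Ribeiro \cite{ATR}, Lucas \cite{Luc} proved a $P$-adic version.

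The $P$-adic $L$-series often vanishes at $z=1$, and the class formula at that point then reads $0=0$. In this article we determine the first non-zero Taylor coefficient. We then bound its valuation as $P$ varies.

\subsection{Main results}
Let $\F_q$ have characteristic $p$. Put $A=\F_q[\theta]$, $K=\F_q(\theta)$ and $K_\infty=\F_q((1/\theta))$. For a finite $A$-module $M$, let $[M]$ be the monic generator of its Fitting ideal. Let $L/K$ be a finite extension with ring of integers $\oo$, and put $L_\infty=L\otimes_KK_\infty$.

Let $E$ be an Anderson $t$-module over $\oo$ in the sense of \cite{Luc}, and put $m=[L:K]\dim E$. We do not assume that $E$ is abelian or uniformizable, nor that $L/K$ is separable. The $z$-twist $\tE$ is obtained by replacing $\tau$ with $z\tau$. For a monic prime $Q$ of $A$, let $z_Q(\tE)\in K(z)$ be the local factor of \cite{Luc}. Its value at $z=1$ is
$$z_Q(E)=\frac{[\Lie_E(\oo/Q\oo)]}{[E(\oo/Q\oo)]}\in K^\times.$$
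Fix a monic prime $P$. Lucas proved that $L_P(\tE)=\prod_{Q\ne P}z_Q(\tE)$ lies in the Tate algebra $\T_z(K_P)$, and that
\begin{equation}\label{lucas}
z_P(E)\,L_P(\tE)\big|_{z=1}=R_P(U(E))\,[H(E)],
\end{equation}
where $U(E)$ and $H(E)$ are Taelman's unit module and class module. We write $L_P^*(E)$ for the first non-zero Taylor coefficient of $L_P(\tE)$ at $z=1$.

Put $L_\infty^{\ur}=\overline{\F}_q\otimes_{\F_q}L_\infty$, and let $\Lambda(E)$ be the kernel of $\exp_E$ on $\Lie_E(L_\infty^\ur)$. It is a free $A$-module of finite rank, on which the Frobenius $\varphi$ of $\overline\F_q/\F_q$ acts. Let $\rho_\infty(E)$ be the multiplicity of $1$ as a root of the characteristic polynomial of $\varphi$. Define
$$E(L_\infty)^0=E(L_\infty)\cap\exp_E\Lie_E(L_\infty^\ur),$$
$$V(E)=E(\oo)\cap E(L_\infty)^0,\qquad H^\ur(E)=\frac{E(L_\infty)}{E(\oo)+E(L_\infty)^0}.$$
Given a basis $(y_i)$ of $V(E)/V(E)_\tors$, we set
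$$R_P(V(E))=\det(\Log_Py_1,\dots,\Log_Py_m)\in K_P.$$
Here $\Log_P$ is the $P$-adic logarithm, and the determinant is taken in a fixed $A$-basis of $\Lie_E(\oo)$.

\begin{thmA}[Theorems \ref{omega} and \ref{cf}]\label{A}
The $A$-module $V(E)$ is finitely generated of rank $m$, and $H^\ur(E)$ is finite. There is a basis of $V(E)/V(E)_\tors$ such that, for every $P$,
$$z_P(E)L_P(\tE)\equiv R_P(V(E))\,\frac{[H^\ur(E)]}{[V(E)_\tors]}\,(z-1)^{\rho_\infty(E)}\pmod{(z-1)^{\rho_\infty(E)+1}}.$$
\end{thmA}

We always use such a basis. If $\exp_E$ is injective on $\Lie_E(L_\infty)$, then $\rho_\infty(E)=0$ and Theorem \ref{A} is \eqref{lucas}. In all other cases, both sides of \eqref{lucas} are zero.

Next we prove that our formula gives the leading term. Let $\sM(E)$ be the rational $t$-motive of the Weil restriction of $E$ to $A$; see Subsection \ref{motive}.

\begin{thmA}[Theorem \ref{leading}]\label{B}
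\leavevmode
\begin{enumerate}
\item If $\sM(E)$ is semisimple, then $R_P(V(E))\neq0$ for every $P$.
\item For arbitrary $E$, the Jordan--H\"older factors of $\sM(E)$ are the rational motives of $t$-modules $F_1,\dots,F_g$ over $A$. For every $P$ we have $\ord_{z=1}L_P(\tE)=\sum_i\rho_\infty(F_i)$ and
$$z_P(E)L_P^*(E)=\prod_Q\frac{z_Q(E)}{\prod_iz_Q(F_i)}\cdot\prod_{i=1}^gR_P(V(F_i))\,\frac{[H^\ur(F_i)]}{[V(F_i)_\tors]}.$$
Almost all factors of the product over $Q$ are equal to $1$.
\end{enumerate}
\end{thmA}

The first assertion can fail without semisimplicity (Remark \ref{ex2}). Finally, we make the non-vanishing quantitative.

\begin{thmA}[Corollary \ref{bound}]\label{C}
For every Anderson $t$-module $E$ over $\oo$, there is a constant $C$ such that $0\le v_P(L_P^*(E))\le C\sqrt{\deg P}$ for all $P$.
\end{thmA}

\subsection{Some remarks}
The closest earlier work is by Caruso, Gazda and Lucas \cite{CGL2}, who prove class formulas with variable over a general coefficient ring. In their Section 4 they split off a factor at infinity from the $P$-adic series and identify the cofactor up to $K^\times$. They deduce an inequality for the order of vanishing, which is an equality if and only if a regulator of Leopoldt type is injective. A saturation of the units, close to ours in Section \ref{infini}, also appears there. For $\F_q[\theta]$, Theorem \ref{A} supplies the exact constant and Theorem \ref{B} removes the hypothesis. We do not treat other coefficient rings.

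For Drinfeld modules over $A$ itself, the same authors \cite{CGL1} proved that the order of vanishing is independent of $P$, and related $v_P(L_P^*(E))$ to Wieferich primes. Non-vanishing for the Carlitz module over the $P$th cyclotomic field is due to Angl\`es, Taelman and Bosser \cite{AT}.

Several of our tools are borrowed. Interpolating logarithms by Mahler functions is an idea of Denis \cite{Den}; see also \cite{Est}. The generating functions at infinity are Anderson's \cite{And}. The use of homotheties in Proposition \ref{indep} comes from Kummer theory \cite{Rib}; compare the computation of Chang and Papanikolas \cite{CP}. Pad\'e approximation and zero estimates are standard in Mahler's method \cite{Nis,VW}. For other independence results at finite places, see \cite{Chen,Mat}.

\section{Notation and background}

\subsection{Notation}
Choose an $A$-basis of $\oo$. For an $A$-algebra $B$, the $q$th power map of $\oo\otimes_AB\simeq B^{[L:K]}$ is $\tau$ followed by a matrix over $A$. Hence $B\mapsto E(\oo\otimes_AB)$ is a $t$-module of dimension $m$ over $A$, the Weil restriction of $E$. Replacing $E$ by it changes none of the objects of the Introduction. \emph{Until Section \ref{appl} we therefore assume $L=K$.}

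We write $E_\theta=\sum_{i=0}^sE_i\tau^i$, so that $E_0-\theta$ is nilpotent. We also write $\exp_E=\sum e_n\tau^n$ and $\log_E=\sum l_n\tau^n$. Recall that $v_\infty(e_n)/q^n\to+\infty$. For every place $v$, we identify $\Lie_E(K_v)$ with $\Lie_E(A)\otimes_AK_v$. For $y\in E(A)$ and $a\neq0$ with $E_a(y)\in PA^m$, we have $\Log_Py=a^{-1}\log_E(E_ay)$ in $\Lie_E(K_P)$.

\subsection{Class formulas with variable}
Put $\T=\T_z(K_\infty)$ and
$$U_z=\{u\in\Lie_E(\T)\mid\exp_{\tE}u\in A[z]^m\},\qquad H_z=\frac{\tE(\T)}{A[z]^m+\exp_{\tE}\Lie_E(\T)}.$$
We use the following known results.

\begin{thm}\label{known}
\leavevmode
\begin{enumerate}
\item \textup{\cite{Fang,Dem}} The module $U(E)=\exp_E^{-1}(E(A))$ is an $A$-lattice in $\Lie_E(K_\infty)$.
\item \textup{\cite[main theorem and \S2]{CGL2}} The module $H_z$ is finite. The $A[z]$-module $U_z$ is projective, hence free, and has a basis $u_1,\dots,u_m$ with $\det(u_i)=\prod_Qz_Q(\tE)$.
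\item \textup{\cite[\S4.6]{Luc}} The kernel of $\Log_P$ on $E(A)$ is $E(A)_\tors$. There is an $A[z]$-linear map $\widetilde{\Log}_P:\tE(A[z])\to\Lie_E(K_P)[[z-1]]$ which reduces to $\Log_P$ at $z=1$, and
$$z_P(\tE)L_P(\tE)=\det\big(\widetilde{\Log}_P\exp_{\tE}u_i\big)_i.$$
\end{enumerate}
\end{thm}

\subsection{The rational motive}\label{motive}
Let $x$ be a new variable. Put $\kappa=\F_q(x)$ and $\sK=K(x)$, and let $\sigma$ be the $K$-linear endomorphism $x\mapsto x^q$ of $\sK$. We identify the \emph{base} ring $A$ of $E$ with $\F_q[x]$, so that $\tau$ becomes $\sigma$. We keep the letter $\theta$ for the coefficients. Put
$$D=\theta-\sum_{i=0}^sE_i(x)\sigma^i.$$
We have $\det(\theta-E_0(x))=(\theta-x)^m$. Thus, for any field $K_1\supseteq K$,
\begin{equation}\label{ident}
\frac{K[x]^m}{DK[x]^m}=E(A)\otimes_AK,\qquad \frac{K_1[[x-\theta]]^m}{(\theta-E_0)K_1[[x-\theta]]^m}=\Lie_E(A)\otimes_AK_1.
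\end{equation}

A \emph{$\sigma$-module} is a left $\sK\{\sigma\}$-module which has finite dimension over $\sK$ and is spanned by the image of $\sigma$. Its \emph{degree} is the $\theta$-degree of the determinant of $\sigma$ in any basis. The \emph{rational motive} of $E$ is
$$\sM(E)=\sK\{\sigma\}^{1\times m}/\sK\{\sigma\}^{1\times m}D.$$

\begin{lem}\label{basic}
$\sM=\sM(E)$ is a $\sigma$-module, of positive degree if it is non-zero. For any $\sK\{\sigma\}$-module $S$, the groups $\Hom(\sM,S)$ and $\Ext^1(\sM,S)$ are the kernel and cokernel of $D$ on $S^m$.
\end{lem}

\begin{proof}
The constant term of $D$ is invertible, so right multiplication by $D$ is injective. This gives a free resolution, and the last assertion follows. Since $D$ raises $\sigma$-degrees by at most $s$, counting rows of bounded degree gives $\dim\sM\le ms$. The column $\mathbf e$ of generators satisfies $\mathbf e=(\theta-E_0)^{-1}\sum_{i\ge1}E_i\sigma^i\mathbf e$, so $\sigma\sM$ spans $\sM$.

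Let $\mathfrak o=\{h\in\sK\mid\deg_\theta h\le0\}$. Let $\mathscr L_j$ be the $\mathfrak o$-span of the entries of $\sigma^j\mathbf e,\dots,\sigma^{j+N-1}\mathbf e$, where $N\geq s$ is so large that $\mathscr L_0$ spans $\sM$. The entries of $\sigma^j\mathbf e$ lie in $\theta^{-1}\mathscr L_{j+1}$. Hence $\mathscr L_j\subseteq\mathscr L_{j+1}$ and $\theta\mathscr L_0\subseteq\mathscr L_N=\mathfrak o\,\sigma^N\mathscr L_0$. Therefore $N\deg\sM\ge\dim\sM$.
\end{proof}

\begin{lem}\label{realize}
Let $\sN$ be a simple subquotient of $\sM(E)$, and let $\sD=\End(\sN)^{\mathrm{op}}$, a division algebra of finite dimension over $K$. There is a $t$-module $F$ over $A$ with $\sM(F)\simeq\sN$, on which an $A$-order of $\sD$ acts, inducing its natural action on $\sN$.
\end{lem}

\begin{proof}
Call a $\kappa[\theta]\{\sigma\}$-submodule $N$ of a $\sigma$-module a \emph{model} if it spans, is finitely generated over $\kappa\{\sigma\}$, and $\theta-x$ is nilpotent on $N/\kappa\sigma N$. The image of $\kappa\{\sigma\}^{1\times m}$ is a model of $\sM(E)$. Images of models in quotients, and finite sums of models, are models.

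The intersection $N'$ of a model $N$ with a sub-$\sigma$-module is a model of the latter. Indeed, $\kappa\{\sigma\}$ is left Noetherian. Moreover the linearization of $\sigma$ is injective on $N/N'$, so $N'/\kappa\sigma N'$ injects into $N/\kappa\sigma N$. Consequently $\sN$ has a model $N$ which is stable under an order of $\sD$.

Put $\kappa_n=\F_q(x^{1/q^n})$ and $\kappa_\infty=\bigcup\kappa_n$. The $\kappa_\infty\{\sigma\}$-torsion of $\kappa_\infty\otimes_\kappa N$ is finite-dimensional over $\kappa_\infty$ and stable under $\theta$. It is therefore $\kappa_\infty[\theta]$-torsion, hence zero. As $\kappa_\infty\{\sigma\}$ is left and right principal, $\kappa_\infty\otimes N$ is free. So $\kappa_n\otimes N$ is free over $\kappa_n\{\sigma\}$ for some $n$.

This gives a $t$-module over $\kappa_n$ with an action of the order. Choose a lattice in its Lie algebra stable under the order, and then conjugate by a suitable scalar. This makes all coefficients integral. Let $F$ be the Weil restriction to $\F_q[x]$. For every $\sK\{\sigma\}$-module $S$ we have
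$$\Hom(\sM(F),S)=\Hom_{\kappa[\theta]\{\sigma\}}(N,\kappa_n\otimes_\kappa S)=\Hom(\sN,\kappa_n\otimes_\kappa S).$$
The last group is $\Hom(\sN,S)$, because $\sigma^n\sN$ spans $\sN$ and $\sigma^n(\kappa_n\otimes S)\subseteq S$. We conclude by Yoneda's lemma.
\end{proof}

\begin{lem}\label{euler}
If $\sM(F_1),\dots,\sM(F_g)$ are the Jordan--H\"older factors of $\sM(E)$, then $z_Q(\tE)=\prod_iz_Q(\widetilde F_i)$ for almost all $Q$.
\end{lem}

\begin{proof}
Let $w$ be a basis of $\sM(E)$, and write $w=B\sigma w$ with $B\in\mathrm{GL}_r(\sK)$. Then $D$ and $1-B\sigma$ give two free resolutions of $\sM(E)$. For almost all $Q$, they also resolve isomorphic modules over $K[x]_{(Q(x))}\{\sigma\}$. Compute $\Ext^1$ with values in $(K[x]/Q(x))[z]$, on which $\sigma$ acts as $z\sigma$, and compare Fitting ideals over $K[z]$. Normalizing the constant terms to $1$, we obtain
$$z_Q(\tE)^{-1}={\det}_K\big(1-zB\sigma\mid(K[x]/Q(x))^r\big).$$
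The same holds for each $F_i$. It remains to choose $B$ block triangular.
\end{proof}

\section{The $\infty$-adic case}\label{infini}

\subsection{Unramified periods}
Let $\Lambda_N$ be the kernel of $\exp_E$ on $\Lie_E(\F_{q^N}\otimes K_\infty)$. It is discrete, hence free of finite rank over $A$. Let $S_N=\F_{q^N}(\theta)((1/x))$, where $\sigma$ fixes $\theta$ and raises $x$ and the elements of $\F_{q^N}$ to the $q$th power.

\begin{lem}\label{periods}
We have $\Lambda_N\otimes_AK\simeq\Hom(\sM(E),S_N)$. Moreover $\Lambda(E)=\Lambda_N$ for some $N$, and
$$\rho_\infty(E)=\max_n\dim_K\Hom(\sM(E),S_{p^n})\le\dim\sM(E).$$
\end{lem}

\begin{proof}
The subring $S_N'=\F_{q^N}[\theta]((1/x))$ consists of the series $\sum f_i\theta^i$ with $f_i\to0$ in $\F_{q^N}((1/x))$. A vector $f$ over $S'_N$ satisfies $Df=0$ if and only if $E_\theta f_0=0$ and $E_\theta f_{i+1}=f_i$ for all $i$. Since $\exp_E$ is a local isometry, this means that $f_i=\exp_E(E_0^{-i-1}\lambda)$ for a unique $\lambda\in\Lambda_N$.

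Now let $f\in S_N^m$ satisfy $Df=0$. Then $f=(\theta-E_0)^{-1}\sum_{i\ge1}E_i\sigma^if$, and $(\theta-E_0)^{-1}$ has entries in $S_N'$. For large $n$, this expresses the coefficient of $x^{-n}$ in $f$ as an $A$-linear combination of conjugates of earlier coefficients. So a non-zero $A$-multiple of $f$ has entries in $S'_N$. This proves the isomorphism.

The field $S_N$ has $\sigma$-invariants $K$. Hence solutions which are independent over $K$ are independent over $S_N$, and $\operatorname{rank}\Lambda_N\le\dim\sM(E)$. Since $\Lambda_N$ is saturated in $\Lambda(E)$, the two coincide when this rank is maximal. Finally, $\Lambda_{p^n}$ is the kernel of $(\varphi-1)^{p^n}$.
\end{proof}

In particular $\varphi$ has finite order on $\Lambda(E)$, so that
$$\chi(z)=\det(z-\varphi\mid\Lambda(E))\in\F_q[z].$$

\subsection{Unramified points}
Put $X=\tE(\T)$. Since $\exp_{\tE}$ is the identity modulo $z$, it is injective on $\Lie_E(\T)$. For the same reason, $z$ acts injectively on $Y=X/\exp_{\tE}\Lie_E(\T)$. Let $Y^0$ be the $\F_q[z]$-torsion of $Y$, and let $X^0$ be its preimage in $X$.

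\begin{prop}\label{sat}
\leavevmode
\begin{enumerate}
\item $Y^0\simeq\Lambda(E)$ as $A[z]$-modules, where $z$ acts on $\Lambda(E)$ as $\varphi$.
\item Evaluation at $z=1$ induces an isomorphism $X^0/(z-1)X^0\simeq E(K_\infty)^0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\alpha$ generate a normal basis of $\F_{q^N}/\F_q$. The isomorphism
$$\iota:\T/(z^N-1)\to\F_{q^N}\otimes K_\infty,\qquad\sum c_iz^i\mapsto\sum\alpha^{q^i}\otimes c_i$$
carries $z$ to $\varphi$ and $z\tau$ to the $q$th power map. So it carries $\exp_{\tE}$ to $\exp_E$. By the snake lemma, $Y[z^N-1]\simeq\Lambda_N$. The union of these submodules is $Y^0$. If $\Lambda(E)=\Lambda_N$, they are all killed by $z^N-1$. This proves (1).

Put $\nu_N=(z^N-1)/(z-1)$. For $y\in X$ we have $\iota(\nu_Ny)=\operatorname{Tr}(\alpha)\,y(1)$, with $\operatorname{Tr}(\alpha)\in\F_q^\times$. Hence $y(1)$ is an exponential over $\F_{q^N}\otimes K_\infty$ if and only if
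$$\nu_N\big(y-(z-1)y'\big)\in\exp_{\tE}\Lie_E(\T)\quad\text{for some }y'\in X.$$
This shows that $E(K_\infty)^0$ lies in the image of $X^0$. It also gives the converse, because $z^N-1$ divides $\nu_{pN}$. Finally, $X/X^0$ has no $(z-1)$-torsion, which gives injectivity.
\end{proof}

Put $V=V(E)$, $V_K=V\otimes_AK$ and $V_z=X^0\cap A[z]^m$. For a finitely generated $A$-module $M$ of rank $m$, consider the $A$-line
$$\det M=[M_\tors]^{-1}\,{\textstyle\bigwedge^m}(M/M_\tors)\subset{\textstyle\bigwedge^m}(M\otimes_AK).$$
If $M\to M'$ has finite kernel and cokernel, then
\begin{equation}\label{index}
\det M=[\operatorname{coker}]\,[\ker]^{-1}\det M'.
\end{equation}

\begin{thm}\label{omega}
The module $V$ is finitely generated of rank $m$, and $H^\ur(E)$ is finite. The $K[z]$-module $V_z\otimes_AK$ is free, with fibre $V_K$ at $z=1$. In its $m$th exterior power,
$$\exp_{\tE}u_1\wedge\dots\wedge\exp_{\tE}u_m=(z-1)^{\rho_\infty(E)}\,\omega(z),$$
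where $\omega(1)$ generates the $A$-line $[H^\ur(E)]\det V$.
\end{thm}

\begin{proof}
We have an exact sequence $0\to U_z\to V_z\to Y^0\to H_z$, and $H_z$ is finite. So $V_z$ is finitely generated of rank $m$ over $A[z]$. It is torsion-free, since the formal logarithm embeds it in $\Lie_E(K)[[z]]$. Its double dual $V_z^{**}$ is reflexive over $\F_q[\theta,z]$, hence free, and $Z=V_z^{**}/V_z$ is finite. Let $b_1,\dots,b_m$ be a basis of $V_z^{**}$.

By Proposition \ref{sat}(1), the modules $V_z^{**}/\exp_{\tE}U_z$ and $\Lambda(E)$ agree at all primes of height one. Therefore
$${\textstyle\bigwedge_i}\exp_{\tE}u_i=\varepsilon\,\chi(z)\,{\textstyle\bigwedge_i}b_i\qquad\text{with }\varepsilon\in\F_q^\times.$$
Since $\chi\in\F_q[z]$, the element $\omega(1)$ generates $\det(V_z^{**}/(z-1))$. The map $V_z/(z-1)\to V_z^{**}/(z-1)$ has kernel $Z[z-1]$ and cokernel $Z/(z-1)$. These have the same Fitting ideal. By \eqref{index}, $\omega(1)$ generates $\det(V_z/(z-1))$.

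The map $X^0\to X/A[z]^m$ has kernel $V_z$. Its cokernel $H'$ is a quotient of $H_z$, hence finite. Multiplication by $z-1$ is injective on its source and target. The snake lemma and Proposition \ref{sat}(2) give an exact sequence
$$0\to V_z/(z-1)\to V\to H'\xrightarrow{\,z-1\,}H'\to H^\ur(E)\to0.$$
The assertions on $V$ and $H^\ur(E)$ follow. Moreover \eqref{index} gives $\det(V_z/(z-1))=[H^\ur(E)]\det V$.
\end{proof}

\section{The $P$-adic case}

\subsection{The class formula}
By Theorem \ref{omega}, there is a basis $(y_i)$ of $V/V_\tors$ such that
$$\omega(1)=\frac{[H^\ur(E)]}{[V_\tors]}\,y_1\wedge\dots\wedge y_m.$$
It does not depend on $P$. We use it to define $R_P(V)$.

\begin{thm}\label{cf}
The congruence of Theorem \ref{A} holds for every $P$.
\end{thm}

\begin{proof}
The map $\widetilde{\Log}_P$ extends $K[z]$-linearly to $V_z\otimes_AK$. Apply its $m$th exterior power to the identity of Theorem \ref{omega}, and use Theorem \ref{known}(3).
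\end{proof}

\begin{rem}
If $\rho_\infty(E)=0$, then $z-1$ is invertible on $Y^0$. So $E(K_\infty)^0=\exp_E\Lie_E(K_\infty)$, $V\simeq U(E)$ and $H^\ur(E)=H(E)$. As $\det(u_i(1))$ is monic, our normalization is that of \cite{Luc}, and we recover \eqref{lucas}.
\end{rem}

\subsection{Generating series}\label{series}
For a field $K_1\supseteq K$, consider the ring
$$\mathscr G(K_1)=\prod_{j\ge0}K_1((x-\theta^{q^j})),\qquad(\sigma f)_j(x)=f_{j+1}(x^q).$$
A \emph{local solution} over $K_1$ for $y\in K[x]^m$ is a vector $f\in\mathscr G(K_1)^m$ such that $Df=y$ and $f_j$ has no pole for $j\ge1$. Then $(\theta-E_0)f_0$ has no pole. By \eqref{ident}, it defines an element
$$\ell(f)\in\Lie_E(A)\otimes_AK_1.$$
This element depends only on the polar part of $f_0$. Hence $\ell$ vanishes on $K[x]^m$ and commutes with endomorphisms of $E$.

\begin{lem}\label{solinf}
For $u\in U(E)$, there is a local solution $f$ over $K_\infty$ for $\exp_Eu$ with $\ell(f)=u$.
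\end{lem}

\begin{proof}
View $u$ as a vector $u(x)$ over $\F_q((1/x))$, and put
$$f=\sum_{n\ge0}e_n(x)\,\sigma^n\big((\theta-E_0(x))^{-1}u(x)\big).$$
Since $v_\infty(e_n)/q^n\to+\infty$, the series converges uniformly on each disc $|x-\theta^{q^j}|_\infty\le1$. The only pole comes from the term $n=0$ on the disc $j=0$. From $D\exp_E=\exp_E\cdot(\theta-E_0)$ we get $Df=\exp_Eu$. Finally, $\ell(f)$ is the class of the Taylor expansion of $u(x)$ at $\theta$. This class is $u$ for $u\in K^m$, hence for all $u$ by continuity.
\end{proof}

For $y\in E(A)$, the equation $Df=y$ has a unique solution over $\kappa((1/\theta))$, namely
$$f_y=\sum_{i\ge0}\theta^{-i-1}E_{\theta^i}(y)\in\F_q[x][[1/\theta]]^m.$$
We now realize it $P$-adically. Put $d=\deg P$ and $v=v_P$. Write $K_P=\F_P((\theta-\zeta))$ with $P(\zeta)=0$. Put $\zeta_j=\zeta^{q^j}$ and $K'=\F_P(\theta)\subset K_P$. We let $\sigma$ act $K'$-linearly on $\prod_{j\in\Z/d\Z}K'((x-\zeta_j))$ by $(\sigma f)_j(x)=f_{j+1}(x^q)$.

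As $\theta$ is transcendental over $\F_P$, the operator $D$ is invertible on $(K'[x]/P(x)^\nu)^m$ for all $\nu$. So $D\hat f=y$ has a unique solution $\hat f=\hat f_y\in\prod_jK'[[x-\zeta_j]]^m$. Put $h=[E(A/P)]$, which has degree $md$.

\begin{lem}\label{solP}
\leavevmode
\begin{enumerate}
\item The vector $h\hat f_j(\zeta_j)$ has entries in $\F_P[\theta]$ of degree at most $md$. The Frobenius of $\F_P/\F_q$ sends it to $h\hat f_{j+1}(\zeta_{j+1})$.
\item The series $\hat f_j$ converges on the disc $v(x-\zeta_j)\ge2$. Its valuation there is bounded below independently of $P$.
\item The expansions of $\hat f_j$ at $\theta^{q^j}$, for $j\ge1$, extend to a local solution $f$ over $K_P$ with $\ell(f)=\Log_Py$.
\item For each $j$, the entries of the $(\sigma^i\hat f_y)_j$, as $i$ and $y$ vary, satisfy the same polynomial relations over $\F_P[\theta,x]$ as those of the $\sigma^if_y$.
\end{enumerate}
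\end{lem}

\begin{proof}
Assertion (1) is Cramer's rule for $D$ on $(K[x]/P(x))^m$.

We have $hy-E_h(y)\in DA[x]^m$ and $v(h)\le m$. So for (2) and (3) we may assume that $P(x)$ divides $y$. Write $D^{-1}=\sum\Xi_n\sigma^n$. By induction, $\prod_{i=0}^n(\theta-x^{q^i})^m\,\Xi_n$ has entries in $A[x]$. We have $\hat f=\sum\Xi_n\sigma^ny$. On the disc, $v(\theta-x^{q^i})\le1$, so the $n$th term has valuation at least $2q^n-m(n+1)$. This proves (2).

The point $\theta^{q^j}$ lies in the $j$th disc for $j\geq1$, and the equation determines $f_0$. The identity $D^{-1}=\exp_E\cdot(\theta-E_0)^{-1}\cdot\log_E$ shows that $\Xi_n-(\theta-E_0)^{-1}l_n(x)$ has no pole at $x=\theta$. Thus $\ell(f)=\sum l_n\tau^ny$, which proves (3).

The operator $D$ is also invertible over $(\F_P[x]/P(x)^\nu)((1/\theta))$, a ring which contains $K'[x]/P(x)^\nu$. Hence $f_y\equiv\hat f_y$ modulo $P(x)^\nu$ for all $\nu$. An element of $\F_P[x]((1/\theta))$ which vanishes modulo every power of $x-\zeta_j$ is zero. This proves (4).
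\end{proof}

Now fix arbitrary points $y_1,\dots,y_n\in E(A)$, and put $\sM=\sM(E)$ and $r=\dim\sM$. Let $\sM_y$ be the $\sK\{\sigma\}$-module generated by an element $1$ and by the entries of columns $\mathbf f_1,\dots,\mathbf f_n$, with relations $\sigma1=1$ and $D\mathbf f_i=y_i$. It is the extension
$$0\to\sK\to\sM_y\to\sM^n\to0$$
given by the classes of the $y_i$ in $\Ext^1(\sM,\sK)=\sK^m/D\sK^m$. Lifting a basis of $\sM$ to each copy gives a basis $w=(1,w_1,\dots,w_n)$ of $\sM_y$, with
\begin{equation}\label{system}
\sigma w_i=\Phi w_i+\beta_i,\qquad\Phi\in\mathrm{GL}_r(\sK),\quad\beta_i\in\sK^r.
\end{equation}

Let $\Psi$ be a polynomial function on $\Lie_E(K)^n$ with coefficients in $K$. Let $W$ be the column of the $N$ monomials of degree at most $\deg\Psi$ in the entries of the $w_i$. Then $W=B\,\sigma W$ with $B\in\mathrm{GL}_N(\sK)$. A tuple $f$ of solutions for $y_1,\dots,y_n$, in any of the rings above, defines vectors $w(f)$ and $W(f)$ satisfying the same equations.

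\begin{lem}\label{value}
For all large $k$ there are $b_k\in A\setminus\{0\}$ and a row $a_k\in A^N$ of degree $O(q^k)$ with the following property. For every tuple $f$ of local solutions, $W(f)_k$ has no pole, and
$$b_k\,\Psi(\ell(f))=a_k\,W(f)_k(\theta^{q^k}).$$
\end{lem}

\begin{proof}
An element of $\sK$ is regular at $\theta^{q^k}$ for large $k$. So $w(f)_k$ has no pole for large $k$, independently of $f$. For the same reason, if we write $(\theta-E_0)\mathbf f_i=T_{i,k}\,\sigma^kw$ in $\sM_y$, then the pole of $T_{i,k}$ at $x=\theta$ has order bounded independently of $k$. Now
$$(\sigma^kw(f))_0\equiv w(f)_k(\theta^{q^k})\pmod{(x-\theta)^{q^k}},$$
and $(x-\theta)^m$ kills the second quotient in \eqref{ident}. So for some large $k_0$, the tuple $\ell(f)$ is a fixed $K$-linear function of $w(f)_{k_0}(\theta^{q^{k_0}})$. Hence $\Psi(\ell(f))=a\,W(f)_{k_0}(\theta^{q^{k_0}})$ for a row $a\in K^N$. It remains to clear denominators in $a\,B(\theta^{q^{k_0}})\cdots B(\theta^{q^{k-1}})$.
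\end{proof}

We shall use the following form of Pad\'e approximation twice.

\begin{lem}\label{pade}
Let $G\in K'[x]$ have degree $J$, and let $\xi\in(K'[x]/G)^N$ be unimodular. There are non-zero rows $R_1,\dots,R_N$ and columns $\Pi_1,\dots,\Pi_N$ over $K'[x]$ such that $R_i\xi=0$, each $\Pi_i$ is a multiple of $\xi$ modulo $G$, and
$$\deg R_i+\deg\Pi_i\le J,\qquad\sum_i\Pi_iR_i=G\cdot I_N.$$
\end{lem}

\begin{proof}
Choose a basis $(R_i)$ of the module of rows killing $\xi$, with $\sum\deg R_i$ minimal. The leading coefficients of the $R_i$ are then independent. So the matrix $R$ with rows $R_i$ lies in $\operatorname{diag}(x^{\deg R_i})\,\mathrm{GL}_N(K'[[1/x]])$. The module contains $GK'[x]^N$, so $GR^{-1}$ is polynomial. Let $\Pi_i$ be its columns. They have the required degrees. Modulo $G$, they are killed by every row that kills $\xi$, so they are multiples of $\xi$.
\end{proof}

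\subsection{Algebraic independence}
In this subsection, $E$ is a $t$-module provided by Lemma \ref{realize}. Thus $\sM$ is simple, and an order of $\sD=\End(\sM)^{\mathrm{op}}$ acts on $E$.

\begin{prop}\label{indep}
Suppose that $y_1,\dots,y_n$ are $\sD$-linearly independent in $\sK^m/D\sK^m$. Then the $rn$ entries of the $w_i(f_{y_1},\dots,f_{y_n})$ are algebraically independent over $\sK$.
\end{prop}

\begin{proof}
The field $\sF=\overline K(x^{1/p^\infty})$ is perfect, and $\sigma$ is an automorphism of it with invariants $\overline K$. The ideal $I\subset\sK[w_1,\dots,w_n]$ of relations is $\sigma$-stable. Adjoin an invertible matrix $\Omega$ of indeterminates with $\sigma\Omega=\Phi\Omega$. Let $\sP$ be the quotient of $\sF[w_1,\dots,w_n,\Omega,\det\Omega^{-1}]$ by a maximal $\sigma$-ideal containing $I$. It is a Picard--Vessiot ring, and it is separable because $\sF$ is perfect.

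By \cite[\S\S1.1--1.2, Theorem 1.13]{vdPS}, the constants of $\sP$ are $\overline K$, the Galois group $\Gamma$ is a reduced linear algebraic group over $\overline K$, and $\operatorname{Spec}\sP$ is a $\Gamma$-torsor over $\sF$. Hence $\sP^\Gamma=\sF$. Also, the $\sigma$-stable subspaces of $\sF\otimes\sM_y$ correspond to the $\Gamma$-stable subspaces of $\Hom(\sM_y,\sP)$, and likewise for subquotients. Note that a $\sigma$-stable subspace equals its image under any power of $\sigma$. It is therefore defined over $K_1(x)$ for a finite extension $K_1/K$.

The group $\Gamma$ acts on the affine space $\mathscr X=\{(w_i+\Omega c_i)_i\mid c_i\in\overline K^r\}$ of solutions of \eqref{system} in $\sP$.

\underline{Step 1:} $\mathscr X$ has no proper $\Gamma$-stable affine subspace.

Such a subspace would give a non-zero submodule of $K_1\otimes_K\sM_y$ not containing $1$. This submodule embeds in $K_1\otimes_K\sM^n$, so over $\sK$ it contains a copy of $\sM$. Projecting to $\sM_y$, we find a copy of $\sM$ in $\sM_y$. It does not contain $1$, since $\deg\sM>0$. So the extension splits after pull-back by a non-zero map $\sM\to\sM^n$. This is a $\sD$-linear relation between the $y_i$, a contradiction.

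\underline{Step 2:} Some cocharacter of $\Gamma$ acts on $\Hom(\sM,\sP)$ by non-trivial homotheties.

Extend $\deg_\theta$ to a homomorphism $\deg:\sF^\times\to\mathbb Q$, by taking the degree of the norm to $\sK$ divided by the degree of the extension. It is $\sigma$-invariant. Let the composition factors of $\sF\otimes\sM$ have dimensions $r_i$ and matrices $\Phi_i$ over $K_1(x)$. Viewed over $\sK$, each of these $K_1(x)$-modules is a sum of copies of $\sM$. Thus $\deg\det\Phi_i=r_i\deg(\sM)/r$.

Let $\mathscr V_i$ be the corresponding irreducible representations of $\Gamma$, and put $\chi_i=\det\mathscr V_i$. Suppose that $\prod\chi_i^{n_i}$ is trivial on $\Gamma$. The corresponding product of determinants of fundamental matrices is then an element $\eta\in\sF^\times$, with $\sigma\eta/\eta=\prod(\det\Phi_i)^{n_i}$. Taking degrees gives $\sum n_ir_i=0$. Passing to a multiple, the same holds if $\prod\chi_i^{n_i}$ is only trivial on $\Gamma^\circ$. So the torus $(\chi_i)_i(\Gamma^\circ)$ contains the cocharacter $c\mapsto(c^{r_i})_i$.

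The image $\overline\Gamma$ of $\Gamma$ in $\prod\mathrm{GL}(\mathscr V_i)$ has reductive identity component. The connected centre of $\overline\Gamma^\circ$ surjects onto the torus above. So it has a cocharacter $\lambda$ with $\langle\chi_i,\lambda\rangle=br_i$ for all $i$ and some $b>0$. Replacing $\lambda$ by the sum of its conjugates, we make it central in $\overline\Gamma$. By Schur's lemma, it then acts on all the $\mathscr V_i$ with the same positive weight. A multiple of $\lambda$ lifts to $\Gamma$. This lift acts on $\Hom(\sM,\sP)$ with a single non-zero weight, hence by homotheties.

\underline{Step 3:} Conclusion.

Let $\lambda$ be this lift, and let $b>0$ be its weight. Take its fixed point as the origin of $\mathscr X$. For $\gamma\in\Gamma$, the commutator $\lambda(c)\gamma\lambda(c)^{-1}\gamma^{-1}$ acts as the translation by $(c^b-1)\gamma(0)$. So $\Gamma$ contains all translations by the linear span of $\Gamma\cdot0$. This span is $\Gamma$-stable, so it is all of $\mathscr X$ by Step 1. An element of $I$ therefore vanishes at $(w_i+\Omega c_i)_i$ for all $c_i\in\overline K^r$. As $\Omega$ is invertible, that element is zero.
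\end{proof}

\subsection{The leading term}

\begin{prop}\label{simple}
Let $E$ be a $t$-module provided by Lemma \ref{realize}. Then $R_P(V(E))\ne0$ for every $P$.
\end{prop}

\begin{proof}
\underline{Step 1:} We construct local solutions whose determinant is non-zero.

Consider the local solutions over $K$ for those $y\in K[x]^m$ whose class in $E(A)\otimes K$ lies in $V_K$. Let $\sS$ be the space of these solutions modulo $K[x]^m$. On $\sS$ the endomorphism $E_\theta$ acts as the scalar $\theta$, so $\sS$ is a $\sD$-vector space. We have $\sD$-linear maps
$$D:\sS\to V_K,\qquad\ell:\sS\to\Lie_E(K).$$
Their targets have the same dimension, by Theorem \ref{omega}.

Both maps are surjective. Indeed, let $f$ be a local solution for $y$ over $K_1$, and let $\pi:K_1\to K$ be $K$-linear. Applying $\pi$ to the coefficients gives a local solution $\pi f$ for $\pi(1)y$, with $\ell(\pi f)=(1\otimes\pi)\ell(f)$. For $D$, apply this to Lemma \ref{solP}(3). For $\ell$, apply it to Lemma \ref{solinf}, and use that $U(E)$ spans $\Lie_E(K_\infty)$.

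Let $V_0$ be the kernel of $V_K\to\sK^m/D\sK^m$. If $y\in V$ maps into $V_0$, then $f_y$ is rational. By Lemma \ref{solP}(3),(4), it is a local solution, and $\ell(f_y)=\Log_Py$ lies in $\Lie_E(K)$. These solutions span a $\sD$-subspace $\sS_0\simeq V_0$ of $\sS$. Both $D$ and $\ell$ are injective on it, the latter by Theorem \ref{known}(3). A vector space is not the union of two proper subspaces. So we can enlarge $\sS_0$, one vector at a time, to a subspace $\sS_1$ on which $D$ and $\ell$ are both bijective.

Choose $y_1,\dots,y_n\in V$ giving a $\sD$-basis of $V_K/V_0$. Choose $K$-bases $(y'_b)$ of $V_0$ and $(\delta_a)$ of $\sD$. For $t_1,\dots,t_n$ in the Lie algebra, put
$$\Psi(t_1,\dots,t_n)=\det\big((\Log_Py'_b)_b,\ (\delta_at_i)_{a,i}\big).$$
This polynomial has coefficients in $K$. Its value at $(\Log_Py_i)_i$ is $R_P(V)$, up to $K^\times$. The lifts of the $y_i$ to $\sS_1$ give a tuple $f$ of local solutions with $\Psi(\ell(f))\ne0$. Hence the rows $a_k$ of Lemma \ref{value} are non-zero. Fix $C$ such that $\deg a_k\le Cq^k$.

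\underline{Step 2:} Suppose that $R_P(V)=0$. We show that some $a_k$ vanishes.

Multiply $W(\hat f)_0$ by a power of $x-\zeta$, so as to get a vector $\xi$ of convergent power series with $\xi(\zeta)\ne0$. Its entries are linearly independent over $K'(x)$, by Proposition \ref{indep} and Lemma \ref{solP}(4). So for large $\nu$, no non-zero row of degree at most $C+1$ kills $\xi$ modulo $(x-\zeta)^\nu$. Apply Lemma \ref{pade} with $G=(x-\zeta)^\nu$. We get columns $\Pi_i$ of degree at most $\nu-C-1$. After scaling, their coefficients lie in $\F_P[\theta]$.

Let $k$ be a large multiple of $d$, and put $x_k=\theta^{q^k}$. Then $v(x_k-\zeta)=q^k$. By Lemmas \ref{solP}(3) and \ref{value}, we have $a_k\xi(x_k)=0$. So the polynomial $a_k\Pi_i(x_k)\in\F_P[\theta]$ has valuation at least $\nu q^k-O(1)$. Its degree is at most $(\nu-1)q^k+O(1)$, so it is zero. Therefore
$$G(x_k)\,a_k=\sum_ia_k\Pi_i(x_k)R_i(x_k)=0,$$
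which contradicts Step 1.
\end{proof}

\begin{thm}\label{leading}
Theorem \ref{B} holds. More precisely, $R_P(V(E))\ne0$ if and only if $\rho_\infty(E)=\sum_i\rho_\infty(F_i)$.
\end{thm}

\begin{proof}
Choose the $F_i$ by Lemma \ref{realize}. By Lemma \ref{euler},
$$z_P(\tE)L_P(\tE)=\prod_Q\frac{z_Q(\tE)}{\prod_iz_Q(\widetilde F_i)}\cdot\prod_iz_P(\widetilde F_i)L_P(\widetilde F_i).$$
The first product is a rational function with neither zero nor pole at $z=1$. Assertion (2) of Theorem \ref{B} now follows from Theorem \ref{cf} and Proposition \ref{simple}, applied to each $F_i$. Comparing with Theorem \ref{cf} for $E$ gives the criterion. If $\sM(E)$ is semisimple, the criterion holds by Lemma \ref{periods}.
\end{proof}

\section{The dependence on $P$}

We return to an arbitrary $t$-module $E$. To obtain a bound that is uniform in $P$, we interpolate at about $\sqrt{\deg P}$ consecutive roots of $P$.

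\begin{thm}\label{gap}
Let $y_1,\dots,y_n\in E(A)$, and let $\Psi$ be a polynomial function on $\Lie_E(K)^n$ with coefficients in $K$. There is a constant $C$ such that, for every $P$, the value $\gamma_P=\Psi(\Log_Py_1,\dots,\Log_Py_n)$ is zero or satisfies $v_P(\gamma_P)\le C\sqrt{\deg P}$.
\end{thm}

\begin{proof}
We use the notation of Subsection \ref{series}. All constants are independent of $P$ and $k$, and $C$ may change from line to line. We may discard finitely many $P$, so we assume that $d$ is large. Put $J=\lceil\sqrt d\,\rceil$.

\underline{Step 1:} A fundamental matrix.

Let $b\in A[x]$ be a common denominator of $B$, of $B^{-1}$, and of the coefficients expressing $w$ in terms of the generators of $\sM_y$. For large $d$, the polynomials $b(\zeta_j)\in\F_P[\theta]$ are non-zero, so their valuations are at most $\deg_\theta b$. By Lemma \ref{solP}(2), the functions $B^{\pm1}$ and $W_j=W(\hat f)_j$ are then analytic, of valuation at least $-C$, on a disc $\Delta_j:v(x-\zeta_j)\ge C_0$, where $C_0\geq2$.

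Put $g_j=W_j(\zeta_j)$. For $j\in\Z$, define $Z_j\in\mathrm{GL}_N(K')$ by $Z_0=I_N$ and $Z_j=B(\zeta_j)Z_{j+1}$. Then $g_j=Z_jg_0$. Put
$$Y_j(x)=\lim_{i\to\infty}B(x)B(x^q)\cdots B(x^{q^{i-1}})\,Z_{j+i}.$$
The terms of index $i$ and $i+1$ are congruent modulo $(x-\zeta_j)^{q^i}$. On $\Delta_j$, their difference has valuation at least $q^i-C(i+|j|+1)$. So $Y_j$ has entries in $K'[[x-\zeta_j]]$ and converges on $\Delta_j$. It satisfies
$$Y_j(\zeta_j)=Z_j,\qquad Y_j(x)=B(x)Y_{j+1}(x^q),\qquad Y_jg_0=W_j.$$

\underline{Step 2:} A zero estimate.

We claim that there is a constant $c\in(0,1)$ with the following property. Let $R$ be a linear form on $N\times N$ matrices, with coefficients in $K'[x]$ of degree less than $cJ$. If $R(Y_j)$ vanishes at $\zeta_j$ for $0\le j<J$, then $R(Y_j)=0$ for all $j\in\Z$.

For a form $T$, put $T^+(Z)=b(x)\,T(x^q)(B(x)^{-1}Z)$. Then $T^+(Y_j)=b\cdot T(Y_{j+1})(x^q)$. Assume $R\ne0$. Let $\mathscr T$ be the $K'(x)$-span of the iterates $R,R^+,R^{++},\dots$, and let $t\le N^2$ be its dimension. The first $t$ iterates form a basis. Some $t\times t$ minor of this basis is a non-zero polynomial of degree at most $C(\deg R+1)$. This is less than $J-N^2$ if $c$ is small. So the minor does not vanish at $\zeta_{j_0}$ for some $0\le j_0<J-N^2$.

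Let $\mathscr T_j$ be the module of forms in $\mathscr T$ which are regular at $\zeta_j$. Let $\mu_j$ be the least order of $T(Y_j)$ at $\zeta_j$, for $T\in\mathscr T_j$. The first $t$ iterates form a basis of $\mathscr T_{j_0}$, so $\mu_{j_0}\ge1$. The operation $+$ sends a basis of $\mathscr T_{j+1}$ to a basis of $\mathscr T_j$, because the values at $\zeta_j$ remain independent. Hence $\mu_j=q\mu_{j+1}$ for all $j$. This forces $\mu_j=\infty$ for all $j$, which proves the claim.

\underline{Step 3:} Counting zeros.

Let $k$ be minimal with $q^k\ge C_1J$, where the constant $C_1$ is chosen below. Put $x_k=\theta^{q^k}\in\Delta_k$. Suppose that $v(\gamma_P)\ge q^k$. It suffices to prove that $\gamma_P=0$.

We have $v(W_k(x_k)-g_k)\ge q^k-C$. By Lemma \ref{value}, the function $a_kg_k\in\F_P(\theta)$ therefore vanishes to order at least $q^k-C$ at $\theta=\zeta_0$. Conjugating by means of Lemma \ref{solP}(1), we obtain
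\begin{equation}\label{conj}
\ord_{\theta=\zeta_{j-k}}(a_kg_j)\ge q^k-C\qquad\text{for all }j.
\end{equation}
By the same lemma, a non-zero $\F_P[\theta]$-multiple $g'$ of $g_0$ is a polynomial vector of degree at most $Cd$. For $0\le j<J$, a non-zero $\F_P[\theta]$-multiple $Z'_j$ of $Z_j$ is a polynomial matrix of degree at most $CJ$.

Consider the matrices $\Pi$ over $K'[x]$ of degree at most $(1-c)J$ such that $\Pi(\zeta_j)\in K'Z_j$ for $0\le j<J$. We claim that all of them satisfy
\begin{equation}\label{vanish}
a_k\,\Pi(x_k)\,g'=0.
\end{equation}
They form a $K'$-vector space, defined by equations of $\theta$-degree at most $CJ$ in at most $N^2J$ unknowns. By Cramer's rule, it suffices to treat a matrix $\Pi$ with entries in $\F_P[\theta,x]$ of $\theta$-degree at most $CJ^2$. The left side of \eqref{vanish} is then a polynomial in $\theta$ of degree at most
$$Cq^k+(1-c)Jq^k+CJ^2+Cd.$$

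Write $\Pi(\zeta_j)=\lambda_jZ'_j$. The poles of $\lambda_j$ have order at most $CJ$. Moreover $\Pi(x_k)\equiv\Pi(\zeta_j)$ modulo $(\theta-\zeta_{j-k})^{q^k}$. By \eqref{conj}, our polynomial vanishes to order at least $q^k-CJ$ at each of the $J$ distinct points $\zeta_{j-k}$. As $d\le J^2$, it has more zeros than its degree when $C_1$ and $d$ are large. This proves \eqref{vanish}.

\underline{Step 4:} Conclusion.

Apply Lemma \ref{pade} in dimension $N^2$, with $G=\prod_{0\le j<J}(x-\zeta_j)$ and $\xi(\zeta_j)=Z_j$. We obtain $G\,Y_k=\sum_iR_i(Y_k)\,\Pi_i$. Hence
$$G(x_k)\,b_k\gamma_P=G(x_k)\,a_kY_k(x_k)g_0=\sum_iR_i(Y_k)(x_k)\cdot a_k\Pi_i(x_k)g_0.$$
If $\deg R_i<cJ$, the $i$th term vanishes by Step 2. Otherwise $\deg\Pi_i\le(1-c)J$, and it vanishes by \eqref{vanish}. Thus $\gamma_P=0$.
\end{proof}

\begin{cor}\label{bound}
Theorem \ref{C} holds.
\end{cor}

\begin{proof}
For $Q\ne P$, the factor $z_Q(\tE)$ lies in $A_P[[z]]$. This gives the lower bound. For the upper bound, use the formula of Theorem \ref{B}(2). We have $v_P(z_P(E))=m-v_P(h)\ge0$. The regulators $R_P(V(F_i))$ are non-zero, so Theorem \ref{gap} bounds their valuations. The remaining factor is an element of $K^\times$ which does not depend on $P$.
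\end{proof}

\section{Applications}\label{appl}

We again allow any finite extension $L/K$. Theorem \ref{B} shows in particular that $\ord_{z=1}L_P(\tE)$ does not depend on $P$, as predicted by \cite[Conjecture B]{Luc}; compare \cite{CG}. For Drinfeld modules we obtain the following.

\begin{cor}
Let $\phi$ be a Drinfeld module of rank $r$ over $\oo$, with $L/K$ separable. Then $\ord_{z=1}L_P(\widetilde\phi)\le r[L:K]$. If the Galois closure of $L/K$ has degree prime to $p$, then for every $P$ this order is $\rho_\infty(\phi)$, and
$$z_P(\phi)L_P^*(\phi)=R_P(V(\phi))\,\frac{[H^\ur(\phi)]}{[V(\phi)_\tors]}.$$
\end{cor}

\begin{proof}
Over the Galois closure, the Weil restriction is the product of the conjugates of $\phi$. So $\dim\sM(\phi)=r[L:K]$, and Lemma \ref{periods} gives the bound. The rational motive of each conjugate is simple, because non-zero left ideals of a twisted polynomial ring have finite codimension. If the Galois group has order prime to $p$, averaging projectors shows that $\sM(\phi)$ is semisimple. Theorems \ref{A} and \ref{B}(1) then apply.
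\end{proof}

\begin{rem}
Let $q=2$, and let $\phi$ be the Carlitz module over $A$. Then $\exp_{\widetilde\phi}u_1=1$ (see \cite{CGL1}), and $1$ generates $\phi(A)_\tors\simeq A/(\theta^2+\theta)$. So \eqref{lucas} reads $0=0$. One computes $\widetilde\phi_{\theta^2+\theta}(1)=(z-1)(\theta^2+\theta+z)$. Since $\theta+1$ is a torsion point, our formula takes the form
$$L_P^*(\phi)=\Big(1-\frac1P\Big)\frac{\Log_P(\theta^2)}{\theta^2+\theta}.$$
\end{rem}

\begin{rem}\label{ex2}
Let $q=2$ and $L=K(\eta)$ with $\eta^2+\eta=\theta$. Let $E$ be the Carlitz module over $\oo=A[\eta]$. In the basis $(1,\eta)$, its Weil restriction is given by
$$\begin{pmatrix}\theta+\tau&\theta\tau\\0&\theta+\tau\end{pmatrix}.$$
So the order of vanishing is $2$. But $L_\infty^\ur$ is a field, so $\rho_\infty(E)=1$. Hence $R_P(V(E))=0$ for every $P$. This is why Theorem \ref{B} passes to the Jordan--H\"older factors.
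\end{rem}

We do not know whether the growth in Theorem \ref{C} is needed. The exponent $1/2$ comes from balancing the terms $J^2$ and $d$ in Step 3 of the proof of Theorem \ref{gap}, and we have not been able to lower it.

\begin{ques}
For a fixed Anderson $t$-module $E$, is $v_P(L_P^*(E))$ bounded independently of $P$?
\end{ques}

\end{document}
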